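\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SL}{SL}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rhu}{\rightharpoonup}
\newcommand{\vep}{\varepsilon}
\newcommand{\To}{\longrightarrow}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title[A short proof of the Auslander theorem]{A short proof of the Auslander theorem for PI Artin-Schelter regular algebras}
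\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Auslander theorem for semisimple Hopf actions, and so for finite group actions and coactions, on noetherian Artin-Schelter regular algebras that satisfy a polynomial identity.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero.

Let a finite subgroup $G$ of $\SL_n(\kk)$ act on $R=\kk[x_1,\dots,x_n]$. Auslander \cite{Aus} showed that every $R^G$-linear endomorphism of $R$ comes from a unique element of the skew group algebra. Chan, Kirkman, Walton and Zhang proved an analogue for Artin-Schelter (AS) regular algebras of dimension two, and proposed the following statement.

\begin{conj}\cite[Conjecture 0.2]{CKWZ}\label{conj}
Suppose that an action of a semisimple Hopf algebra $H$ on a noetherian AS regular algebra $R$ is homogeneous and inner faithful, and has trivial homological determinant. Then the \emph{Auslander map}
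$$\varphi\colon R\#H\To\End_{R^H}(R),\qquad \varphi(r\#h)(x)=r(h\rhu x),$$
is an isomorphism of graded algebras.
\end{conj}

For Cohen-Macaulay algebras, Bao, He and Zhang \cite{BHZ} reduced the conjecture to a lower bound on the pertinency. Zhu \cite[Theorem 1.27]{Zhu} proved it when $R$ satisfies a polynomial identity (PI) and $H$ is $\kk G$ or $(\kk G)^*$. That proof uses Galois theory of division rings, dualizing complexes, maximal orders, the Auslander condition and a criterion of Buchweitz \cite{Buc}. Li and Zhu \cite[Theorem 1.4]{LZ} extended the result to all semisimple $H$, after showing that $R\#H$ is homologically homogeneous and prime. Sciandra \cite[Theorem 1.1]{Sci} has now proved the whole conjecture. His argument combines a chain-level form of local duality over $R\#H$ with the Nakayama automorphism of $R\#H$ and Buchweitz's criterion.

The purpose of this paper is to give a more elementary proof of the theorem of Zhu, in the generality obtained by Li and Zhu.

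\begin{thm}[Theorem \ref{main}]
Conjecture \ref{conj} holds when $R$ is PI. In particular, it holds for actions and coactions of finite groups on such algebras.
\end{thm}

The idea is to restrict $\varphi$ to the ideal $I$ of $B=R\#H$ generated by the normalized integral $e$ of $H$. The algebra $R$ is free over a central polynomial ring $C$ of invariants, and the hypothesis on the determinant says that $eB\cong\Hom_C(R,C)$. At a prime of $C$ of height at most one, $I$ becomes a direct summand of a sum of copies of $eB$. Hom-tensor adjunction then shows that $I\to\End_{R^H}(R)$ is bijective at that prime. The local inverses glue to a section of $\varphi$. This section sends $1$ to a central idempotent, which inner faithfulness forces to be $1$. So one argument gives both surjectivity and injectivity.

None of the tools listed above is needed. Besides standard facts on Hopf algebras and on local cohomology, we quote only the theorem of Stafford and Zhang that $R$ is finite over its center. This is where the PI hypothesis enters, and our method does not recover Sciandra's theorem for algebras that are not PI.

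Several ingredients have earlier sources. Passing to codimension one goes back to Auslander and is used in \cite[Lemma 1.24]{Zhu}. Lemma \ref{theta} below is the counterpart of \cite[Lemma 1.15]{Zhu}. Li and Zhu \cite[Section 4.1]{LZ} already use inner faithfulness and tensor powers to exclude central idempotents. Our contribution is Proposition \ref{local} and the deduction of the theorem from it.

\section{The Auslander theorem in the PI case}

\subsection{Smash products and the maps $\theta_M$}

Let $H$ be a finite dimensional semisimple Hopf algebra with antipode $S$, and let $t$ be its integral with $\vep(t)=1$. We use Sweedler notation, and refer to \cite{Mon} for background. In characteristic zero one has \cite{LR1,LR2}
\begin{equation}\label{LR}
S^2=\id,\qquad \sum t_1\otimes t_2=\sum t_2\otimes t_1 .
\end{equation}
For $\kk G$ and $(\kk G)^*$, both identities are immediate.

Let $R$ be a left $H$-module algebra, and put
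$$A=R^H,\quad B=R\#H,\quad e=1\#t,\quad I=BeB,\quad E=\End_A(R),$$
where $R$ is viewed as a right $A$-module. We regard $R$ and $H$ as subalgebras of $B$. Then $B=RH=HR$ is free of finite rank over $R$ on each side, $A$ commutes with $H$, and
$$Be=Re,\qquad eB=eR,\qquad ere=(t\rhu r)e\quad(r\in R).$$
We identify $Re$ with $R$, so that $\varphi\colon B\to E$ is the action of $B$ on $Re$.

For a right $B$-module $M$, define
$$\theta_M\colon M\To\Hom_A(R,Me),\qquad \theta_M(m)(x)=mxe .$$
This map is natural in $M$. Hence the class of modules $M$ for which it is bijective is closed under finite direct sums and direct summands. Since $Ie=Be$, we have
\begin{equation}\label{thetaI}
\theta_I=\varphi|_I\colon I\To E .
\end{equation}

We also recall the Maschke theorem for smash products.

\begin{lem}\cite{CF}\label{Maschke}
A right $B$-module that is projective over $R$ is projective over $B$.
\end{lem}
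\begin{proof}
If a surjection of right $B$-modules has an $R$-linear section $s$, then $m\mapsto\sum s(mS(t_1))t_2$ is a $B$-linear section.
\end{proof}

\subsection{A central subalgebra of invariants}

\begin{defn}\cite{AS}
A noetherian connected graded algebra $R$ is \emph{AS regular} of dimension $d$ if it has global dimension $d$ and finite Gelfand-Kirillov dimension, and if, on each side, $\Ext^i_R(\kk,R)$ is zero for $i\neq d$ and one-dimensional for $i=d$.
\end{defn}

From now on, $R$ is a noetherian PI AS regular algebra of dimension $d$, and the action of $H$ preserves its grading.

\begin{thm}\cite[Corollary 1.2]{SZ}\label{SZ}
A noetherian connected graded PI algebra of finite global dimension is a finitely generated module over its center.
\end{thm}

Statements like the next one are known; compare \cite{Eti} and \cite[Lemma 1.21]{Zhu}. We include a direct proof.

\begin{lem}\label{C}
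There is a graded polynomial subalgebra $C\subseteq A$, central in $R$, over which $R$ is a finitely generated module.
\end{lem}
\begin{proof}
Let $Z$ be the center of $R$. It is noetherian by Theorem \ref{SZ} and the Artin-Tate lemma. For $z\in Z$ and $r\in R$, the identities \eqref{LR} give
$$(t\rhu z)r=\sum t_1\rhu\big(z(St_2\rhu r)\big)=\sum t_2\rhu\big((St_1\rhu r)z\big)=r(t\rhu z).$$
So $t\rhu Z$ equals $Z':=Z\cap A$.

If $X$ is a $Z'$-submodule of $R$, then $XeZ$ is a submodule of the noetherian right $Z$-module $B$. It determines $X$, because $(XeZ)e=X(t\rhu Z)e=Xe$. Hence $R$ is a noetherian $Z'$-module. In particular, the connected graded algebra $Z'$ is noetherian, and so finitely generated. Take $C$ to be a graded Noether normalization of $Z'$.
\end{proof}

Fix such a $C$, and note that it is central in $B$.

\subsection{Homological determinant and the module $eB$}

Let $\m=R_{>0}$, let $H^i_\m$ denote local cohomology of graded left $R$-modules, and let $(-)^*$ be the graded $\kk$-dual. We recall the definition of the homological determinant from \cite[Section 3]{KKZ}. As $R$ is AS regular, $H^i_\m(R)=0$ for $i\ne d$, and $H^d_\m(R)^*$ is a graded free right $R$-module of rank one. An injective resolution $J^\bullet$ of the graded left $B$-module $R$ is also injective over $R$, so it makes $H^d_\m(R)^*$ a graded right $B$-module. Then $H$ acts on the lowest degree component of $H^d_\m(R)^*$ by a character $\eta$, and $\hdet=\eta\circ S$. The homological determinant is \emph{trivial} if $\hdet=\vep$, that is, if $\eta=\vep$.

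Put $R^\vee=\Hom_C(R,C)$. It is a right $B$-module by $(\xi b)(x)=\xi(\varphi(b)(x))$, and a left $R$-module by $(r\xi)(x)=\xi(xr)$.

\begin{lem}\label{Frobenius}
The $C$-module $R$ is free. There is an element $\lambda\in R^\vee$ that freely generates $R^\vee$ both as a right and as a left $R$-module, and satisfies $\lambda h=\eta(h)\lambda$ for all $h\in H$.
\end{lem}
\begin{proof}
Let $\n=C_{>0}$ and $n=\dim C$. Since $R/\n R$ is finite dimensional, $\m$-torsion and $\n$-torsion agree on graded $R$-modules. A graded injective $R$-module $J$ is acyclic for $\n$-torsion. Indeed,
$$\Ext^i_C(C/\n^j,J)\cong\Hom_R(\Tor_i^C(R,C/\n^j),J),$$
and for $i>0$ the direct limit over $j$ vanishes by the Artin-Rees lemma. Thus $J^\bullet$ computes both $H^i_\m(R)$ and $H^i_\n(R)$. Local duality over the polynomial ring $C$ \cite[Theorem 3.6.19]{BH} now gives, up to a degree shift,
$$H^i_\m(R)^*\cong H^i_\n(R)^*\cong\Ext_C^{n-i}(R,C).$$
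These isomorphisms are $B$-linear by naturality, since $B$ acts by $C$-linear maps.

As $R$ has positive rank over $C$, we have $R^\vee\neq0$. Therefore $n=d$ and $\Ext^i_C(R,C)=0$ for $i>0$, so $R$ is free over $C$. Moreover, $R^\vee\cong H^d_\m(R)^*$ as right $B$-modules. A nonzero element $\lambda$ of lowest degree freely generates the right $R$-module $R^\vee$ and satisfies $\lambda h=\eta(h)\lambda$. Finally, in a $C$-basis of $R$ and its dual basis, the matrix of $r\mapsto r\lambda$ is the transpose of that of $r\mapsto\lambda r$. So both maps are bijective.
\end{proof}

\begin{lem}\label{theta}
If the homological determinant is trivial, then $\theta_{eB}$ is bijective.
\end{lem}
\begin{proof}
We have $\lambda e=\lambda$ and $eB=eR$. So by Lemma \ref{Frobenius}, $b\mapsto\lambda b$ is an isomorphism of right $B$-modules $eB\cong R^\vee$. Since $t$ projects $R$ onto $A$, restriction identifies $R^\vee e$ with $\Hom_C(A,C)$. Then $\theta_{R^\vee}$ becomes the adjunction isomorphism
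$$\Hom_C(R,C)\To\Hom_A(R,\Hom_C(A,C)),\qquad \xi\mapsto\big(x\mapsto(a\mapsto\xi(xa))\big).\qedhere$$
\end{proof}

\subsection{The ideal $I$ in codimension one}

Let $\p$ be a prime of $C$ of height at most one, so that $C_\p$ is a principal ideal domain. The next lemma is an instance of a standard fact about orders; compare \cite[Theorem 2.3]{SVdB}.

\begin{lem}\label{projective}
The right $B_\p$-module $I_\p$ is projective.
\end{lem}
\begin{proof}
Since $R$ is noetherian of finite global dimension, localizing a graded free resolution of $I$ gives an exact sequence
$$0\To F_d\To\cdots\To F_0\To I_\p\To0$$
in which the $F_i$ are finitely generated free right $R_\p$-modules. All terms, including $I_\p\subseteq B_\p$, are free of finite rank over $C_\p$. So $D=\Hom_{C_\p}(-,C_\p)$ yields an exact sequence of left $R_\p$-modules
$$0\To DI_\p\To DF_0\To\cdots\To DF_d\To0 .$$
Each $DF_i$ is free by Lemma \ref{Frobenius}, so this sequence splits, starting from its right end. Applying $D$ again shows that $F_0\to I_\p$ splits over $R_\p$. Now apply Lemma \ref{Maschke} to $B_\p=R_\p\#H$.
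\end{proof}

\begin{prop}\label{local}
If the homological determinant is trivial, then $\varphi$ induces a bijection $I_\p\to E_\p$.
\end{prop}
\begin{proof}
Since $R$ is finitely presented over $A$, we have $(\theta_M)_\p=\theta_{M_\p}$ for every right $B$-module $M$. So $\theta_{eB_\p}$ is bijective by Lemma \ref{theta}. The module $I_\p=B_\p eB_\p$ is a quotient of a finite direct sum of copies of $eB_\p$. By Lemma \ref{projective}, it is a direct summand of that sum. Hence $\theta_{I_\p}$ is bijective, and \eqref{thetaI} gives the claim.
\end{proof}

\subsection{Central idempotents and the main theorem}

The action is \emph{inner faithful} if no nonzero Hopf ideal of $H$ annihilates $R$. The use of tensor powers below follows Passman and Quinn \cite{PQ}; see also \cite[Section 4.1]{LZ}.

\begin{lem}\label{idempotent}
If the action is inner faithful, then $0$ and $1$ are the only central idempotents of $B$.
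\end{lem}
\begin{proof}
Let $\mathfrak a\subseteq H$ be the annihilator of $T=\bigoplus_{j\ge0}R^{\otimes j}$. It annihilates $\kk$ and $T\otimes T$, so it is a biideal. It is also stable under $S$, which is a polynomial in $\id$ in the finite dimensional convolution algebra $\Hom_\kk(H,H)$. Hence $\mathfrak a=0$ by inner faithfulness.

Let $f$ be a central idempotent of $B$. Its degree zero component $f_0\in H$ is again a central idempotent of $B$. So $u=f_0-\vep(f_0)1$ commutes with $R$, which means that
$$\sum(u_1\rhu r)\otimes u_2=r\otimes u\qquad(r\in R).$$
Thus $u$ acts on $R\otimes V$ as $\id\otimes u$, for every $H$-module $V$. Since $\vep(u)=0$, induction on $j$ shows that $u$ annihilates each $R^{\otimes j}$. Therefore $u=0$, and $f_0$ is $0$ or $1$. Then $f$ or $1-f$ is an idempotent in $B_{>0}$, and so is zero.
\end{proof}

\begin{thm}\label{main}
Suppose that a semisimple Hopf algebra $H$, for instance $\kk G$ or $(\kk G)^*$ with $G$ a finite group, acts on a noetherian PI AS regular algebra $R$. If the action is homogeneous and inner faithful and has trivial homological determinant, then $\varphi\colon R\#H\to\End_{R^H}(R)$ is an isomorphism of graded algebras.
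\end{thm}
\begin{proof}
The map $\varphi$ is a homomorphism of graded algebras, so we need only show that it is bijective. Let $K$ be the fraction field of $C$, and write $(-)_K$ for localization at the zero ideal. The $C$-module $B$ is free and $E\subseteq\End_C(R)$ is torsion-free. So their localizations all lie inside $B_K$ and $E_K$.

By Proposition \ref{local} for $\p=0$, the map $\varphi\colon I_K\to E_K$ has an inverse $\psi$. The same proposition gives $\psi(E)\subseteq I_\p$ for every $\p$ of height at most one. As $B$ is free over the factorial ring $C$,
$$\psi(E)\subseteq\bigcap_{\operatorname{ht}\p\le1}B_\p=B .$$
Hence $\varphi\colon B\to E$ is surjective.

Put $f=\psi(1)\in B\cap I_K$. For $b\in B$, the elements $fb$ and $bf$ lie in $I_K$ and both map to $\varphi(b)$, so they are equal. In the same way $f^2=f$. Since $f\neq0$, Lemma \ref{idempotent} gives $f=1$. Therefore $I_K=B_K$, and $\varphi$ is injective.
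\end{proof}

We end with a small example of the objects used in the proof.

\begin{ex}
Let $R=\kk\langle x,y\rangle/(xy+yx)$, and let $G=\{1,\sigma\}$, where $\sigma$ interchanges $x$ and $y$. Take $C=\kk[x^2+y^2,x^2y^2]$ and $w=x^2-y^2$. Then $R$ has the $C$-basis
$$1,\ x,\ y,\ xy,\ w,\ xw,\ yw,\ xyw,$$
and $\lambda$ is the coefficient of $xyw$. The automorphism $\sigma$ permutes this basis up to sign and fixes $xyw$. So $\lambda\sigma=\lambda$, and Theorem \ref{main} applies. Here $I\ne B$, because $I_0=\kk e$. Thus the map $I\to E$ is not onto before localization.
\end{ex}

\end{document}
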